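\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Bad Noetherian domains and the diagonal ideal]
{Bad Noetherian domains and the diagonal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U\subseteq V$ be an immediate extension of DVRs with quotient fields $Q$ and $F$. Olberding showed that the bad stable rings containing $U$ and having normalization $V$ correspond to the proper full $V$-submodules of $\Omega_{F/Q}$, and that $V$ is the normalization of an analytically ramified local Noetherian domain containing $U$ exactly when $\Omega_{F/Q}\neq0$. We give a short, self-contained proof. The difficult half of each statement follows from the same computation with powers of the diagonal ideal of $V\otimes_UV$.
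\end{abstract}

\maketitle

\section{Introduction}

The first one-dimensional local Noetherian domains that are \emph{analytically ramified}, that is, whose completions are not reduced, were found in the 1930s by Akizuki \cite{Akizuki} and Schmidt \cite{Schmidt}. Their rings, like a later one of Nagata \cite[Appendix, Example 3]{Na}, lie between two rank one discrete valuation rings (DVRs) with the same completion. Ferrand and Raynaud \cite{FR} discovered that analytically ramified rings can be manufactured from derivations, and Goodearl and Lenagan \cite{GL} extended their method.

Olberding \cite{Olb} explained these examples in terms of K\"ahler differentials. For an immediate extension $U\subseteq V$ of DVRs with quotient fields $Q$ and $F$, he proved that the rings $V\cap d_{F/Q}^{-1}(K)$, where $K$ is a proper full $V$-submodule of $\Omega_{F/Q}$, are precisely the bad stable rings that contain $U$ and have normalization $V$, and that the ring determines $K$ \cite[Theorem 4.1]{Olb}. He deduced that some analytically ramified local Noetherian domain containing $U$ has normalization $V$ if and only if $\Omega_{F/Q}\ne0$ \cite[Corollary 4.2]{Olb}. Our purpose is to prove these two results more simply. They appear below, with no added hypotheses, as Theorem~\ref{correspondence} and Corollary~\ref{existence}. On the way we recover, in Theorem~\ref{completion}, the description of the completions of these rings \cite[Theorem 4.4]{Olb}.

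The only earlier proof we know is the original one, which has three substantial ingredients. The correspondence is obtained by splitting a completion of the ring, extracting a derivation with torsion-free target from the splitting, and recovering the ring from this derivation \cite[Lemma 3.2]{Olb}. Stability is handled through the characterizations in \cite{OlbGFF}. The existence criterion uses a theorem of Matlis \cite[Theorem 14.16]{Matlis}, or alternatively a result of \cite{Olb} that depends on \cite[Theorem 5.9]{OlbGFF}, to replace an arbitrary analytically ramified ring by a stable one.

We use none of these. Let $R$ be a ring containing $U$ and having normalization $V$, and let $I$ be the kernel of the multiplication map $V\otimes_UV\to V$. Whether or not $R$ is stable, $V/R$ is a $V$-module and is a quotient of $I$. Lemma~\ref{key} gives a condition under which $I^e$ maps to zero in this quotient. When $R$ is stable the condition holds with $e=2$, so $V/R$ is a quotient of $I/I^2=\Omega_{F/Q}$, and the kernel is the module $K$ we seek. When $R$ is Noetherian it holds with $e$ the multiplicity of $R$, so $I=I^2$ forces $R=V$. Completions enter only at the end, where they are read off from a short exact sequence.

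Several ingredients are known, and we reprove them so that the argument is complete. Lemma~\ref{torsion} is standard (compare \cite[Lemma 3.1]{OlbGFF}), and Lemma~\ref{stable} is a case of \cite[Proposition 2.1]{OlbGFF}; see also \cite{OlbStable}. The closest precedent for our method is \cite[Lemma 3.2]{OlbGFF}, which identifies quadratic extensions with kernels of derivations. One of its implications amounts to the case $e=2$ of Lemma~\ref{key}, and we borrow its calculation for the reverse implication in the proof of Theorem~\ref{correspondence}. Lemma~\ref{length} is the familiar bound of reduction numbers by multiplicity. For related work on subrings cut out by derivations see \cite{OlbFR,Tran}, and for the structure of analytically ramified rings in characteristic $p$ see Bennett \cite{Bennett}. What we add is Lemma~\ref{key} for arbitrary $e$, and the direct route from it to both main results.

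\medskip

Rings are commutative with identity. Throughout, $U\subseteq V$ is an \emph{immediate} extension of DVRs: the two rings have the same value group and residue field. Their quotient fields are $Q$ and $F$, and $t\in U$ generates both maximal ideals. For each nonzero $c\in U$ the map $U/cU\to V/cV$ is thus an isomorphism; equivalently, $c$ acts bijectively on $V/U$. We write $\Omega=\Omega_{F/Q}$ and $d=d_{F/Q}:F\to\Omega$. A $V$-submodule $K$ of $\Omega$ is \emph{full} if $\Omega/K$ is torsion. Over either $U$ or $V$, a torsion element is one killed by a power of $t$. Numbered references to Olberding's papers follow their arXiv versions.

\section{Preliminaries on differentials and stable rings}

We begin by realizing $\Omega$ over $V$, and then translate stability into a condition on modules between a ring and its normalization.

\smallskip

{\bf (2.1)} \emph{The diagonal ideal.} Regard $V\otimes_UV$ as a $V$-module through the left factor, and let $I$ be the kernel of multiplication $V\otimes_UV\to V$. The elements
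\[
\delta x=1\otimes x-x\otimes1\qquad(x\in V)
\]
generate $I$ as a $V$-module, and $\Omega_{V/U}=I/I^2$, with universal derivation $x\mapsto\delta x+I^2$ \cite[\S25]{Ma}. Since $V\otimes_UV=(V\otimes1)\oplus I$, we have $I\cong V\otimes_U(V/U)$. Hence $t$ acts bijectively on $I$, so also on $I^2$ and on $I/I^2$. As differentials commute with localization,
\[
I/I^2=(I/I^2)[1/t]=\Omega,\qquad \delta x+I^2=dx .
\]
In particular, $d(V)$ generates $\Omega$ as a $V$-module.

\smallskip

{\bf (2.2)} \emph{Vanishing of $\Omega$.} We quote one fact about fields \cite[Proposition 5.7]{Kunz}. In characteristic $0$, $\Omega=0$ if and only if $F/Q$ is algebraic. In characteristic $p>0$, $\Omega=0$ if and only if $F=Q[F^p]$.

\smallskip

{\bf (2.3)} \emph{Orders.} By an \emph{order} we mean a ring $R$ with $U\subseteq R\subseteq V$ such that $V/R$ is a torsion $U$-module. An order has quotient field $F$. Suppose that a ring $R\supseteq U$ has normalization $V$. By integrality, $R$ is quasilocal of dimension one, with $t$ in its maximal ideal. Thus $R[1/t]=F$, and $R$ is an order. Since $V=R+tV$, Nakayama's lemma shows that $V$ is a finite $R$-module only if $R=V$.

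\smallskip

{\bf (2.4)} \emph{Stable rings.} A domain is \emph{stable} if each nonzero ideal is projective over its endomorphism ring \cite{Lipman,SV}. A \emph{bad stable ring} is a one-dimensional quasilocal stable domain whose normalization is not a finite module over it. By (2.3), a stable ring $R\supseteq U$ with normalization $V$ is bad exactly when $R\neq V$. The extension $R\subseteq V$ is \emph{quadratic} if $xy\in R+Rx+Ry$ for all $x,y\in V$; equivalently, every $R$-module between $R$ and $V$ is a ring.

\begin{lem}\label{torsion}
The action of $U$ on a torsion $U$-module $T$ extends uniquely to an action of $V$. Every $U$-submodule of $T$ is a $V$-submodule.
\end{lem}

\begin{proof}
The elements killed by a nonzero $c\in U$ form a module over $U/cU=V/cV$, and these structures are compatible as $c$ varies. Explicitly, if $cz=0$, then $v\cdot z=az$ for any $a\in U$ with $v-a\in cV$. Any extension of the action must obey this formula, which also gives the last assertion.
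\end{proof}

\begin{lem}\label{stable}
An order $R$ is stable with normalization $V$ if and only if $R\subseteq V$ is quadratic.
\end{lem}

\begin{proof}
Suppose $R$ is stable with normalization $V$, and let $M=R+Rx+Ry$ with $x,y\in V$. Then $M$ is isomorphic to an ideal of $R$, so it is projective over $E=(M:_FM)$. We have $R\subseteq E\subseteq M\subseteq V$, so $V$ is integral over $E$ and $E$ is quasilocal. Hence $M=uE$ for some $u\in V$. Since $1\in M$, the element $u^{-1}$ lies in $E$. It is a unit in $V$, and therefore in $E$. Thus $M=E$ is a ring, and $xy\in M$.

Conversely, if $R\subseteq V$ is quadratic, then it is integral, so $V$ is the normalization of $R$. Given a nonzero ideal $J$ of $R$, choose $a\in J$ of least value. Then $E=a^{-1}J$ lies between $R$ and $V$, so it is a ring, and $J=aE$ is free over $(J:_FJ)=E$.
\end{proof}

\section{Powers of the diagonal ideal}

Let $R$ be an order. Lemma~\ref{torsion} makes $V/R$ a $V$-module. (This action extends that of $U$; it need not extend that of $R$.) So there is a $V$-linear map
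\[
\varphi_R:V\otimes_UV\longrightarrow V/R,\qquad v\otimes x\longmapsto v\cdot(x+R).
\]
Since $1\in R$, we have $\varphi_R(\delta x)=x+R$, and in particular $\varphi_R(I)=V/R$. For an $R$-module $M$ between $R$ and $V$, we form the powers $M^i$ inside $V$, with $M^0=R$.

\begin{lem}\label{key}
Let $R$ be an order and let $e\geq1$. If $M^e=M^{e-1}$ for every finitely generated $R$-module $M$ between $R$ and $V$, then $\varphi_R(I^e)=0$.
\end{lem}

\begin{proof}
The products $\delta x_1\cdots\delta x_e$, with $x_i\in V$, generate $I^e$ as a $V$-module, so it is enough to treat one of them. For $S\subseteq\{1,\dots,e\}$ put $x_S=\prod_{i\in S}x_i$, and choose a nonzero $c\in U$ with $cx_S\in R$ for all $S$. Write
\[
x_i=a_i+c^ey_i,\qquad a_i\in U,\quad y_i\in V.
\]
On each class $x_S+R$, the element $x_i$ acts as $a_i$. Expanding the product gives
\begin{align*}
\varphi_R(\delta x_1\cdots\delta x_e)
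&=\sum_S\Big(\prod_{i\notin S}(-x_i)\Big)\cdot(x_S+R)\\
&=\prod_{i=1}^e(x_i-a_i)+R\;=\;c^{e^2}y_1\cdots y_e+R.
\end{align*}
Let $M=R+Ry_1+\dots+Ry_e$. As $c^{e+1}y_i=cx_i-ca_i\in R$, we have $c^{e+1}M\subseteq R$, whence $c^{e^2-1}M^{e-1}\subseteq R$. But $y_1\cdots y_e\in M^e=M^{e-1}$, so the displayed class is zero.
\end{proof}

In the language of \cite[\S16.8]{EGA}, the conclusion says that $V\to V/R$ is a differential operator of order at most $e-1$. The hypothesis holds with $e=2$ if $R\subseteq V$ is quadratic. The next lemma verifies it for Noetherian rings.

\begin{lem}\label{length}
Let $A\supseteq U$ be a Noetherian ring with normalization $V$, and let $e$ be the length of $A/tA$. Then $M^e=M^{e-1}$ for every finitely generated $A$-module $M$ between $A$ and $V$.
\end{lem}

\begin{proof}
By (2.3), $A$ is a one-dimensional local domain, so $e$ is finite. The ring $B=A[M]=\bigcup_iM^i$ is finite over $A$, so $B/A\cong tB/tA$ has finite length. Computing the length of $B/tA$ through $A$ and through $tB$ shows that $B/tB$ has length $e$. The images of $M^0\subseteq M^1\subseteq\cdots$ in $B/tB$ are nonzero, have union $B/tB$, and are constant from the first repetition on. Hence $B=M^{e-1}+tB$. By Nakayama's lemma, $M^{e-1}=B=M^e$.
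\end{proof}

\section{Stable rings and analytic ramification between DVRs}

For a ring $R$ between $U$ and $V$, let $\Omega(R)$ be the $V$-submodule of $\Omega$ generated by $d(R)$. If $R$ is an order, then $\Omega(R)$ is full, since $d$ is $U$-linear and $d(V)$ generates $\Omega$.

\begin{thm}[Olberding]\label{correspondence}
Let $U\subseteq V$ be an immediate extension of DVRs with quotient fields $Q$ and $F$. The assignments
\[
R\longmapsto\Omega(R)\qquad\text{and}\qquad K\longmapsto V\cap d^{-1}(K)
\]
are mutually inverse bijections between the bad stable rings $R$ that contain $U$ and have normalization $V$, and the proper full $V$-submodules $K$ of $\Omega_{F/Q}$.
\end{thm}

\begin{proof}
Let $K$ be a full $V$-submodule of $\Omega$, and set $R=V\cap d^{-1}(K)$. By the Leibniz rule $R$ is a ring containing $U$. The map $d$ embeds $V/R$ in the torsion module $\Omega/K$, so $R$ is an order. The image generates $\Omega/K$ over $V$, and is already a $V$-submodule by Lemma~\ref{torsion}. Therefore
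\begin{equation}\label{onto}
\Omega=d(V)+K\qquad\text{for every full }K.
\end{equation}
In particular, $R\neq V$ if and only if $K\neq\Omega$. Given $x,y\in V$, Lemma~\ref{torsion} provides $a,b\in U$ such that $(x-a)\,dy$ and $(y-b)\,dx$ lie in $K$. Their sum is $d(xy-ay-bx)$, so $xy-ay-bx\in R$. By Lemma~\ref{stable}, $R$ is stable with normalization $V$, and it is bad when $K$ is proper.

Next, $\Omega(R)\subseteq K$. To prove equality, let $\omega\in K$ and apply \eqref{onto} to the full module $\Omega(R)$ to write $\omega=dv+\omega'$, with $v\in V$ and $\omega'\in\Omega(R)$. Then $dv\in K$, so $v\in R$ and $\omega\in\Omega(R)$.

It remains to show that every bad stable ring $R\supseteq U$ with normalization $V$ arises from some $K$. By (2.3) and Lemma~\ref{stable}, $R$ is an order and $R\subseteq V$ is quadratic, so $\varphi_R(I^2)=0$ by Lemma~\ref{key}. Thus $\varphi_R$ induces a $V$-linear surjection $\Omega=I/I^2\to V/R$ with $dx\mapsto x+R$. Its kernel $K$ is proper and full, and $V\cap d^{-1}(K)=R$.
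\end{proof}

To find the Noetherian rings in this correspondence we use Nagata's idealization $V\star K$. This is the module $V\oplus K$ with product $(v,\omega)(v',\omega')=(vv',v\omega'+v'\omega)$. Below, $\widehat R$ is the completion of $R$ at its maximal ideal, and $\widehat V$ and $\widehat K$ are $t$-adic completions.

\begin{thm}[Olberding]\label{completion}
Let $R$ and $K$ correspond as in Theorem~\ref{correspondence}, and let $\epsilon=\dim_{V/tV}K/tK$.
\begin{itemize}
\item[(1)] The map $r\mapsto(r,dr)$ induces a ring isomorphism $\widehat R\cong\widehat V\star\widehat K$.
\item[(2)] $R$ is Noetherian if and only if $\epsilon$ is finite, and then $R$ has embedding dimension $\epsilon+1$.
\item[(3)] $\epsilon\leq\dim_F\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{onto}, there is an exact sequence of $U$-modules
\[
0\longrightarrow R\xrightarrow{\;r\mapsto(r,dr)\;}V\star K
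\xrightarrow{\;(v,\omega)\mapsto dv-\omega\;}\Omega\longrightarrow0,
\]
whose first map is a ring homomorphism. Since $t$ acts bijectively on $\Omega$, the snake lemma gives compatible ring isomorphisms
\[
R/t^nR\cong(V/t^nV)\star(K/t^nK)\qquad(n\geq1).
\]
Let $\mathfrak m$ be the maximal ideal of $R$. Taking $n=1$, we get $\mathfrak m/tR\cong K/tK$ and $\mathfrak m^2\subseteq tR\subseteq\mathfrak m$. So the $\mathfrak m$-adic and $t$-adic topologies agree, and (1) follows on passing to the limit. Also, $\mathfrak m$ is finitely generated if and only if $\epsilon$ is finite. The only primes of $R$ are $0$ and $\mathfrak m$, and a ring whose primes are finitely generated is Noetherian (Cohen; see \cite[Theorem 3.4]{Ma}). Taking $n=2$, we get $\mathfrak m/\mathfrak m^2\cong tV/t^2V\oplus K/tK$, which completes (2). Finally, a nontrivial $F$-linear relation among elements of $K$ can be scaled to have coefficients in $V$, one of them a unit. It then remains nontrivial modulo $tK$, and this gives (3).
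\end{proof}

\begin{cor}[Olberding]\label{existence}
For an immediate extension $U\subseteq V$ of DVRs with quotient fields $Q$ and $F$, the following are equivalent.
\begin{itemize}
\item[(1)] $V$ is the normalization of an analytically ramified local Noetherian domain that contains $U$.
\item[(2)] $\Omega_{F/Q}\neq0$.
\item[(3)] The characteristic is $0$ and $F/Q$ is not algebraic, or the characteristic is $p>0$ and $F\neq Q[F^p]$.
\end{itemize}
When these hold, the ring in {\rm(1)} can be taken to be stable of embedding dimension $n+1$, for any integer $n$ with $1\leq n\leq\dim_F\Omega_{F/Q}$.
\end{cor}

\begin{proof}
Statements (2) and (3) are equivalent by (2.2).

Let $A$ be a ring as in (1). Then $A\neq V$, because $\widehat V$ is a domain. By Lemmas~\ref{key} and~\ref{length}, $\varphi_A(I^e)=0$ for some $e\geq1$, while $\varphi_A(I)=V/A\neq0$. Hence $I\neq I^e$, so $I\neq I^2$, and $\Omega\ne0$ by (2.1).

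Conversely, let $1\leq n\leq\dim_F\Omega$. Write $\Omega=F^n\oplus W$ as an $F$-vector space, and take $K=V^n\oplus W$. This is a proper full submodule with $K/tK\cong(V/tV)^n$ and $\widehat K\cong\widehat V^n$. By Theorems~\ref{correspondence} and~\ref{completion}, $V\cap d^{-1}(K)$ is a local Noetherian stable domain of embedding dimension $n+1$ that contains $U$ and has normalization $V$. Its completion $\widehat V\star\widehat V^n$ is not reduced.
\end{proof}

\begin{rem}
In \cite[Proposition 3.3]{Olb} the correspondence is first established for any ring extension $A\subseteq S$ and multiplicatively closed set $C\subseteq A$ of nonzerodivisors of $S$ such that $A/cA\to S/cS$ is bijective for all $c\in C$. There it matches the intermediate rings $R$ for which $R\subseteq S$ is quadratic and $S/R$ is $C$-torsion with the $S$-submodules of $\Omega_{S_C/A_C}$ having $C$-torsion quotient. The brevity of our proof does not come from restricting to DVRs. Replace $U$, $V$ and $U\setminus\{0\}$ by $A$, $S$ and $C$, and invert $C$ in place of $t$. Then (2.1), Lemma~\ref{torsion}, Lemma~\ref{key} and the proof of Theorem~\ref{correspondence} give this general statement as well, once the appeals to (2.3) and Lemma~\ref{stable} are omitted.
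\end{rem}

\end{document}
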